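\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dth}{\partial_\theta}

\begin{document}

\title[Power-law films in the Taylor--Couette geometry]{A short proof of existence and finite-time convergence\\ for power-law films in the Taylor--Couette geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the doubly degenerate fourth-order equation for a thin power-law film that coats the inner cylinder of a two-fluid Taylor--Couette device and is driven by surface tension. Lienstromberg, Pernas-Casta\~no and Vel\'azquez showed that positive $H^1$ data give rise to local positive weak solutions, and that nearly circular shear-thickening films become circular in finite time. We give a short, self-contained proof of both statements. It uses one Galerkin approximation and one energy identity, and needs no regularisation of the power law, no parabolic theory and no compactness theorem in time. The same argument gives stability and convergence rates for every flow behaviour exponent.
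\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 76A05, 76A20, 35B40, 35K35, 35K65}

\noindent\textsc{Keywords: Taylor--Couette flow, power-law fluid, thin-film equation, weak solution, Galerkin method, finite-time convergence}

\section{Introduction}

Suppose that two immiscible fluids fill the gap between slowly rotating concentric cylinders, and that one of them forms a thin film on the inner cylinder. If this film has a power-law rheology and surface tension dominates the shear due to the rotation, lubrication theory leads to the problem
\begin{equation}\tag{P}\label{P}
\begin{cases}
\partial_t h+\dth\Bigl(h^{\alpha+2}\,\bigl|\dth h+\dth^3h\bigr|^{\alpha-1}\bigl(\dth h+\dth^3h\bigr)\Bigr)=0, & t>0,\ \theta\in S^1,\\
h(0,\cdot)=h_0, & \theta\in S^1,
\end{cases}
\end{equation}
for the film height $h>0$. The derivation is due to Lienstromberg, Pernas-Casta\~no and Vel\'azquez \cite{LPV}. The film is shear-thickening for $0<\alpha<1$, Newtonian for $\alpha=1$ and shear-thinning for $\alpha>1$. Positive functions in the span of $1$, $\cos\theta$ and $\sin\theta$ are steady states. To leading order they describe circular interfaces, and we call them circles.

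The main result of \cite{LPV} has two parts, Theorems 3.1 and 3.12 in the arXiv version. For every $\alpha>0$ and every positive $h_0\in H^1(S^1)$, problem \eqref{P} has a positive weak solution for a short time. If $\alpha<1$ and $h_0$ is close to its mean, there is a global solution which coincides with a fixed circle after a finite time. We reprove both parts as Theorems \ref{thm:local} and \ref{thm:global}. The regime in which rotation and surface tension are comparable leads to a different equation. It is treated in \cite{LPV} by adapting the centre manifold analysis of \cite{PV}, and is not considered here.

We first recall the existing proofs. In \cite{LPV} the equation is mollified and the power law is smoothed. A uniform existence time is obtained from a nonlinear Gronwall argument, and uniform positivity from an $H^{1/2}$ estimate involving the Hilbert transform. The passage to the limit uses a Fourier multiplier theorem, a compactness theorem of Aubin--Lions type and Minty's trick. Lienstromberg and Vel\'azquez \cite{LV} treat the long-time behaviour for $\alpha>1$, and develop interior regularity estimates in order to control the centre of the circle. For the analogous equation on a flat substrate, Jansen, Lienstromberg and Nik \cite{JLN} solve a regularised problem by semigroup theory and then remove the regularisation; see also \cite{ZG}. Still in the flat case, global non-negative solutions, which are beyond our scope, are constructed in \cite{AG} for $\alpha>1$ by a two-step regularisation and Galerkin approximation, and in \cite{GJL} for all $\alpha>0$ by minimising movements with a singular potential.

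Our proof rests on three observations.

First, we cut off the mobility $h^{\alpha+2}$ from above and below, and undo this only after passing to the limit. The approximations then exist for all times and need not be positive. Positivity of the solution for a short time follows from its continuity.

Second, the equation expresses each Fourier coefficient of $h(t)$ as a continuous affine functional of the flux. Together with the energy bound, weak convergence of the fluxes therefore implies pointwise convergence of the heights. The flux is then identified by the equality case of Young's inequality. A single energy identity, Lemma \ref{lem:balance}, provides the a-priori bounds, this identification, the energy equality and the continuity in $H^1(S^1)$.

Third, the total flux over all times is bounded by the square root of the initial energy. This controls the Fourier modes $\pm1$, which the energy does not see, and shows that for small data the cut-off is never reached. No continuation or gluing of solutions is needed. The bound holds for all $\alpha>0$, so we also recover the polynomial convergence of \cite{LV}. Our bound for the displacement of the centre does not have the logarithmic factor that appears in the arXiv version of \cite{LV}.

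The individual tools are classical. Galerkin approximation with a mobility bounded above and below is used, for instance, in \cite{EG}. The use of equality in Young's inequality is De Giorgi's energy-dissipation principle, cf.\ \cite{AGS}, which was applied to power-law films in \cite{GJL}. The differential inequality for the energy is that of \cite{LPV}, and the bound on the total flux is a form of \L ojasiewicz's finite-length argument \cite{Loj,Sim}. Our contribution is the arrangement of these tools, which makes the remaining steps of the earlier proofs unnecessary. No result from the papers cited so far is used below.

The paper is organised as follows. After fixing notation in Section \ref{sec:main}, we prove local existence in Section \ref{sec:local}, and global existence and convergence to a circle in Section \ref{sec:global}.

\section{Dominant surface tension -- Existence and long-time behaviour}\label{sec:main}

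Let $S^1=\R/2\pi\Z$. All solutions and data are real-valued. We fix $\alpha>0$ and write
\[
p=\alpha+1,\qquad q=\frac{\alpha+1}{\alpha},\qquad \psi(s)=|s|^{\alpha-1}s,\qquad D=\dth+\dth^3 ,
\]
where $\psi(0)=0$. Thus $1/p+1/q=1$ and $|\psi(s)|^q=|s|^p$. We set $Q_T=(0,T)\times S^1$ and $Q=Q_\infty$, and denote the norm of $L_r(S^1)$ by $\|\cdot\|_r$. The letter $C$ stands for positive constants depending only on $\alpha$.

The Fourier coefficients of $v$ are $\hat v(n)=\frac1{2\pi}\int_{S^1}v\,e^{-in\theta}\,d\theta$, and $\bar v=\hat v(0)$ is its mean. The energy and its non-negative shift are
\[
E[v]=\frac12\int_{S^1}\bigl((\dth v)^2-v^2\bigr)\,d\theta,\qquad
F[v]=E[v]+\pi\bar v^2=\pi\sum_{|n|\ge2}(n^2-1)|\hat v(n)|^2 .
\]
By Parseval's identity,
\begin{equation}\label{eq:norm}
\|v\|_*^2=\bar v^2+|\hat v(1)|^2+F[v]
\end{equation}
defines an equivalent Hilbert norm on $H^1(S^1)$, and $\|v\|_*\le\|v\|_{H^1}$. A bounded sequence in $H^1(S^1)$ whose Fourier coefficients converge is weakly convergent. It then also converges pointwise, because $H^1(S^1)\hookrightarrow C(S^1)$.

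Let $v\in H^1(S^1)$ with $Dv\in L_p(S^1)$. Since $\widehat{Dv}(n)=-in(n^2-1)\hat v(n)$, we have
\[
\sum_{|n|\ge2}|n|\,|\hat v(n)|\le\frac{\|Dv\|_1}{2\pi}\sum_{|n|\ge2}\frac1{n^2-1}=\frac{3}{4\pi}\|Dv\|_1 .
\]
This gives $F[v]^{1/2}\le\|Dv\|_1$ and $\|\dth v\|_\infty\le2|\hat v(1)|+\|Dv\|_1$. As $\dth^3v=Dv-\dth v$ and $\dth^2v$ has mean zero, it follows that
\begin{equation}\label{eq:poincare}
F[v]^{1/2}\le(2\pi)^{1/q}\|Dv\|_p
\qquad\text{and}\qquad
\|v\|_{W^3_p}\le C\bigl(\|v\|_{H^1}+\|Dv\|_p\bigr).
\end{equation}

\subsection{Positive weak solutions for short times}\label{sec:local}

In this subsection we prove the following theorem.

\begin{theorem}\label{thm:local}
Let $\alpha>0$, and let $h_0\in H^1(S^1)$ satisfy $\min h_0>0$. Then there are $T>0$, constants $0<C_1\le C_2$ and a function $h$ with $C_1\le h\le C_2$ on $[0,T]\times S^1$ such that
\begin{itemize}
\item[(i)] $h\in C\bigl([0,T];H^1(S^1)\bigr)\cap L_p\bigl((0,T);W^3_p(S^1)\bigr)$ and $\partial_th\in L_q\bigl((0,T);(W^1_p(S^1))'\bigr)$;
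\item[(ii)] for all $\varphi\in L_p\bigl((0,T);W^1_p(S^1)\bigr)$,
\[
\int_0^T\langle\partial_th,\varphi\rangle\,dt=\int_{Q_T}h^{\alpha+2}\psi(Dh)\,\dth\varphi\,d\theta\,dt;
\]
\item[(iii)] $h(0,\cdot)=h_0$;
\item[(iv)] $\|h(t)\|_1=\|h_0\|_1$ for all $t\in[0,T]$;
\item[(v)] for all $t\in[0,T]$,
\[
E[h(t)]+\int_{Q_t}h^{\alpha+2}|Dh|^{\alpha+1}\,d\theta\,ds=E[h_0].
\]
\end{itemize}
\end{theorem}

We begin with the energy identity. It concerns only the linear relations $\partial_th+\dth j=0$ and $w=Dh$, which in Fourier variables read, for all $n\in\Z$,
\begin{align}
\hat h(t,n)&=\hat h(0,n)-in\int_0^t\hat\jmath(s,n)\,ds&&\text{for every } t,\label{eq:cont}\\
\hat w(t,n)&=-in(n^2-1)\,\hat h(t,n)&&\text{for almost every } t.\label{eq:w}
\end{align}

\begin{lemma}[Energy identity]\label{lem:balance}
Let $0<T<\infty$. Suppose that $h\colon[0,T]\to H^1(S^1)$, $j\in L_q(Q_T)$ and $w\in L_p(Q_T)$ satisfy \eqref{eq:cont} and \eqref{eq:w}. Then $h\in C\bigl([0,T];H^1(S^1)\bigr)$ and
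\begin{equation}\label{eq:balance}
F[h(t)]+\int_{Q_t}jw\,d\theta\,ds=F[h(0)],\qquad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Each $\hat h(\cdot,n)$ is absolutely continuous, and \eqref{eq:cont} and \eqref{eq:w} give
\[
\pi(n^2-1)\frac{d}{dt}|\hat h(t,n)|^2=-2\pi\operatorname{Re}\bigl(\hat\jmath(t,n)\,\hat w(t,-n)\bigr).
\]
Both sides vanish for $|n|\le1$. We multiply by $\lambda_n=\max\{1-|n|/K,0\}$, sum over $n$ and integrate in time. The result is
\[
\pi\sum_{|n|\ge2}\lambda_n(n^2-1)\bigl(|\hat h(t,n)|^2-|\hat h(0,n)|^2\bigr)=-\int_{Q_t}j\,\sigma_Kw\,d\theta\,ds,
\]
where $\sigma_Kw=\sum_n\lambda_n\hat w(\cdot,n)e^{in\theta}$ is the Fej\'er mean in $\theta$. The operators $\sigma_K$ are contractions on $L_p(S^1)$ and converge strongly to the identity \cite[Chapter I, \S2]{Kat}. By dominated convergence in time, $\sigma_Kw\to w$ in $L_p(Q_T)$. Letting $K\to\infty$, with monotone convergence for the two sums on the left, we obtain \eqref{eq:balance}.

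By \eqref{eq:balance} and \eqref{eq:norm}, the function $t\mapsto\|h(t)\|_*$ is continuous. In particular $h$ is bounded in $H^1(S^1)$, and it is weakly continuous because its Fourier coefficients are continuous. A weakly continuous curve with continuous Hilbert norm is strongly continuous.
\end{proof}

\medskip
\noindent\textsc{The problem with bounded mobility. }
We now replace $h^{\alpha+2}$ by $m(h)$, where
\[
m\colon\R\to[m_-,m_+]\ \text{ is continuous},\qquad 0<m_-\le m_+<\infty .
\]
The resulting problem can be solved globally for arbitrary data.

\begin{proposition}\label{prop:bounded}
For every $h_0\in H^1(S^1)$ there is $h\in C\bigl([0,\infty);H^1(S^1)\bigr)$ with $h(0)=h_0$ such that $w=Dh\in L_p(Q)$, the flux $j=m(h)\psi(w)\in L_q(Q)$ satisfies \eqref{eq:cont}, and
\begin{equation}\label{eq:energy}
F[h(t)]+\int_{Q_t}m(h)|w|^p\,d\theta\,ds=F[h_0],\qquad t\ge0.
\end{equation}
Moreover, statements \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:local} hold for every $T>0$, with $m(h)$ in place of $h^{\alpha+2}$.
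\end{proposition}

\begin{proof}
(i) \emph{Approximation.} Let $P_N$ be the $L_2$-orthogonal projection onto the real trigonometric polynomials of degree at most $N$. In this finite-dimensional space we consider
\[
\partial_th^N+\dth P_Nj^N=0,\qquad j^N=m(h^N)\psi(w^N),\qquad w^N=Dh^N,\qquad h^N(0)=P_Nh_0 .
\]
The vector field is continuous, so Peano's theorem provides a solution on a maximal interval. Apply Lemma \ref{lem:balance} to $h^N$, $P_Nj^N$ and $w^N$. Since $P_Nw^N=w^N$, we get
\begin{equation}\label{eq:galerkin}
F[h^N(t)]+\int_{Q_t}j^Nw^N\,d\theta\,ds=F[P_Nh_0]\le F[h_0],\qquad j^Nw^N=m(h^N)|w^N|^p\ge0 .
\end{equation}
Hence the modes $2\le|n|\le N$ of $h^N$ are bounded in time. They determine $w^N$, and $m$ is bounded, so for fixed $N$ the velocity $\partial_th^N$ is bounded as well. Thus $h^N$ exists for all $t\ge0$.

(ii) \emph{Passage to the limit.} By \eqref{eq:galerkin} and the bounds on $m$, the sequences $(w^N)$ and $(j^N)$ are bounded in $L_p(Q)$ and $L_q(Q)$, respectively. Along a subsequence,
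\[
w^N\rightharpoonup w\ \text{ in }L_p(Q),\qquad j^N\rightharpoonup j\ \text{ in }L_q(Q).
\]
Fix any $t\ge0$. For $N\ge|n|$ we have
\[
\hat h^N(t,n)=\hat h_0(n)-in\int_0^t\hat\jmath^{\,N}(s,n)\,ds\longrightarrow\hat h_0(n)-in\int_0^t\hat\jmath(s,n)\,ds .
\]
Together with \eqref{eq:galerkin} and \eqref{eq:norm}, this shows that $(h^N(t))$ is bounded in $H^1(S^1)$ and has convergent Fourier coefficients. It therefore converges weakly and pointwise to some $h(t)\in H^1(S^1)$. By construction, $h(0)=h_0$ and \eqref{eq:cont} holds.

Next, integrate the relation \eqref{eq:w} for $w^N$ and $h^N$ over $(0,t)$. We may pass to the limit on the left by weak convergence, and on the right by dominated convergence, using \eqref{eq:galerkin}. As $t$ is arbitrary, \eqref{eq:w} holds for $w$ and $h$, that is, $w=Dh$. Lemma \ref{lem:balance} now yields $h\in C\bigl([0,\infty);H^1(S^1)\bigr)$ and \eqref{eq:balance} for all $t\ge0$.

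(iii) \emph{Identification of the flux.} Fix $T>0$, let $g=m^{1/p}$, and set
\[
a^N=g(h^N)\,w^N,\qquad b^N=\frac{j^N}{g(h^N)},\qquad a=g(h)\,w,\qquad b=\frac{j}{g(h)} .
\]
Then $b^N=\psi(a^N)$, so $|a^N|^p=|b^N|^q=j^Nw^N$. The factors $g(h^N)$ and $1/g(h^N)$ are uniformly bounded and converge pointwise. Applying dominated convergence to their products with a test function, we see that $a^N\rightharpoonup a$ in $L_p(Q_T)$ and $b^N\rightharpoonup b$ in $L_q(Q_T)$. We use, in this order, weak lower semicontinuity of the norms, \eqref{eq:galerkin}, Fatou's lemma for the series defining $F$, and \eqref{eq:balance}:
\begin{align*}
\int_{Q_T}\Bigl(\frac{|a|^p}{p}+\frac{|b|^q}{q}\Bigr)\,d\theta\,dt
&\le\liminf_{N\to\infty}\int_{Q_T}j^Nw^N\,d\theta\,dt
\le F[h_0]-\liminf_{N\to\infty}F[h^N(T)]\\
&\le F[h_0]-F[h(T)]=\int_{Q_T}ab\,d\theta\,dt .
\end{align*}
By Young's inequality, $|a|^p/p+|b|^q/q\ge ab$ pointwise, with equality only where $b=\psi(a)$. Hence $b=\psi(a)$ almost everywhere, which means $j=m(h)\psi(w)$. In particular, \eqref{eq:balance} becomes \eqref{eq:energy}.

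(iv) \emph{Weak formulation.} The second inequality in \eqref{eq:poincare} gives $h\in L_p\bigl((0,T);W^3_p(S^1)\bigr)$. By \eqref{eq:cont}, the identity
\[
\int_{S^1}\bigl(h(t)-h_0\bigr)\varphi\,d\theta=\int_0^t\int_{S^1}j\,\dth\varphi\,d\theta\,ds
\]
holds for trigonometric polynomials $\varphi$, and by density for all $\varphi\in W^1_p(S^1)$. Since $j\in L_q(Q)$, this says that $\partial_th=-\dth j$ in $L_q\bigl((0,T);(W^1_p(S^1))'\bigr)$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
Let $C_1=\frac12\min h_0$ and $C_2=2\max h_0$, and let $h$ be given by Proposition \ref{prop:bounded} for
\begin{equation}\label{eq:cutoff}
m(s)=\bigl(\min\{\max\{s,C_1\},C_2\}\bigr)^{\alpha+2}.
\end{equation}
Since $t\mapsto h(t)$ is continuous with values in $C(S^1)$, there is $T>0$ such that $C_1\le h\le C_2$ on $[0,T]\times S^1$. On this set $m(h)=h^{\alpha+2}$, so (i)--(iii) hold. By \eqref{eq:cont} with $n=0$, the mean of $h$ is constant. As $h$ is positive, this gives (iv). It also shows that $F[h(t)]-E[h(t)]$ is constant, so (v) follows from \eqref{eq:energy}.
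\end{proof}

\subsection{Global solutions and convergence to a circle}\label{sec:global}

We turn to initial heights that are close to their mean. Part (a) of the next theorem is the finite-time convergence of \cite{LPV}. Parts (b) and (c) come with the same proof.

\begin{theorem}\label{thm:global}
Let $\alpha>0$. There are constants $\kappa,C>0$, depending only on $\alpha$, with the following property. Suppose that $h_0\in H^1(S^1)$ satisfies
\[
\bar h_0>0\qquad\text{and}\qquad\eps:=\|h_0-\bar h_0\|_{H^1}\le\kappa\,\bar h_0 .
\]
Then there is a function $h$ on $[0,\infty)\times S^1$ which satisfies \textup{(i)--(v)} of Theorem \ref{thm:local} for every $T>0$, as well as
\[
\tfrac12\bar h_0\le h\le2\bar h_0\qquad\text{and}\qquad\|h(t)-\bar h_0\|_{H^1}\le C\eps,\quad t\ge0 .
\]
Moreover, there is a circle $h_\infty(\theta)=\bar h_0+v_{-1}e^{-i\theta}+v_1e^{i\theta}$ such that, with $\mu=\frac12(2\pi)^{-\alpha}(\bar h_0/2)^{\alpha+2}$,
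\begin{itemize}
\item[(a)] if $\alpha<1$, then $h(t)=h_\infty$ for all $t\ge t^*:=\dfrac{\eps^{1-\alpha}}{(1-\alpha)\mu}$;
\item[(b)] if $\alpha=1$, then $\|h(t)-h_\infty\|_{H^1}\le C\eps\,e^{-\mu t}$ for all $t\ge0$;
\item[(c)] if $\alpha>1$, then $\|h(t)-h_\infty\|_{H^1}\le C\eps\bigl(1+(\alpha-1)\mu\,\eps^{\alpha-1}t\bigr)^{-\frac1{\alpha-1}}$ for all $t\ge0$.
\end{itemize}
\end{theorem}

The smallness threshold called $\delta$ in \cite{LPV} is $\kappa\bar h_0$ here. Its dependence on the mean is implicit there, since that proof uses the bound $h\ge\bar h_0/2$. For positive solutions a threshold proportional to $\bar h_0$ is the best possible, because the datum $\bar h_0(1+\cos2\theta)$ already has a zero.

The idea is to divide the energy identity by $F[h]^{1/2}$. The resulting inequality controls both the decay of the energy and the motion of the centre.

\begin{lemma}\label{lem:length}
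Let $h$ be as in Proposition \ref{prop:bounded}. Set $y(t)=F[h(t)]^{1/2}$, and let $t_0\in[0,\infty]$ be the first zero of $y$, with $t_0=\infty$ if there is none. Then $y$ is non-increasing, it is locally absolutely continuous on $[0,t_0)$, and
\begin{align}
y'&\le-\tfrac12(2\pi)^{-\alpha}m_-\,y^\alpha&&\text{almost everywhere on }(0,t_0),\label{eq:decay}\\
|\hat h(t,1)-\hat h(s,1)|&\le2\,\frac{m_+}{m_-}\,y(s)&&\text{for all }0\le s\le t<\infty .\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, the function $y^2$ is non-increasing and locally absolutely continuous, and $w=j=0$ for almost every $t>t_0$. Almost everywhere on $(0,t_0)$, \eqref{eq:energy} and \eqref{eq:poincare} give
\[
-2yy'\ge m_-\|w\|_p^{\alpha+1}\ge m_-(2\pi)^{-1/q}\,y\,\|w\|_p^\alpha,
\qquad\text{hence}\qquad
\|w\|_p^\alpha\le-\frac{2(2\pi)^{1/q}}{m_-}\,y' .
\]
Inserting $y^\alpha\le(2\pi)^{\alpha/q}\|w\|_p^\alpha$ proves \eqref{eq:decay}. Inserting instead H\"older's inequality $\|j\|_1\le m_+(2\pi)^{1/p}\|w\|_p^\alpha$, we find $\|j\|_1\le-4\pi(m_+/m_-)\,y'$ almost everywhere on $(0,t_0)$. Therefore, by \eqref{eq:cont},
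\[
|\hat h(t,1)-\hat h(s,1)|\le\frac1{2\pi}\int_s^\infty\|j(\tau)\|_1\,d\tau\le2\,\frac{m_+}{m_-}\,y(s).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:global}}]
Let $h$ be given by Proposition \ref{prop:bounded} for the mobility \eqref{eq:cutoff} with $C_1=\bar h_0/2$ and $C_2=2\bar h_0$. Then $m_+/m_-=4^{\alpha+2}$, and the constant in \eqref{eq:decay} equals $\mu$.

(i) \emph{The cut-off is never reached.} The mean of $h$ is constant, $y(t)\le y(0)\le\eps$ and $|\hat h_0(1)|\le\eps$. By \eqref{eq:drift} with $s=0$, we also have $|\hat h(t,1)|\le C\eps$. In view of \eqref{eq:norm}, there is $C_*$, depending only on $\alpha$, such that
\[
\|h(t)-\bar h_0\|_\infty+\|h(t)-\bar h_0\|_{H^1}\le C_*\eps,\qquad t\ge0 .
\]
Choose $\kappa=1/(2C_*)$. Then $\frac12\bar h_0\le h\le\frac32\bar h_0$, so $m(h)=h^{\alpha+2}$ for all times. Properties (i)--(v) follow as in the proof of Theorem \ref{thm:local}.

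(ii) \emph{Convergence.} We have $y=0$ on $[t_0,\infty)$. On $[0,t_0)$, integration of \eqref{eq:decay} gives
\begin{equation}\label{eq:rates}
\begin{cases}
y(t)^{1-\alpha}\le\eps^{1-\alpha}-(1-\alpha)\mu t,&\alpha<1,\\
y(t)\le\eps\,e^{-\mu t},&\alpha=1,\\
y(t)^{1-\alpha}\ge\eps^{1-\alpha}+(\alpha-1)\mu t,&\alpha>1.
\end{cases}
\end{equation}
In all cases $y(t)\to0$ as $t\to\infty$, and for $\alpha<1$ the first line forces $t_0\le t^*$. By \eqref{eq:drift}, the limit $v_1=\lim_{t\to\infty}\hat h(t,1)$ exists and $|\hat h(t,1)-v_1|\le Cy(t)$. Let $v_{-1}$ be the complex conjugate of $v_1$. Then \eqref{eq:norm} yields
\[
\|h(t)-h_\infty\|_{H^1}\le C\,y(t),\qquad t\ge0 .
\]
In particular $h_\infty\ge\bar h_0/2$, and (a)--(c) follow from \eqref{eq:rates}.
\end{proof}

\begin{remark}
As observed in \cite{LPV}, no positive weak solution can leave a circle. This too follows from Lemma \ref{lem:balance}, which applies with $j=h^{\alpha+2}\psi(Dh)$ to every positive $h$ satisfying (i) and (ii) of Theorem \ref{thm:local}. If $F[h(t_1)]=0$, then \eqref{eq:balance} forces $Dh=0$, and hence $j=0$, for almost every $t>t_1$. By \eqref{eq:cont}, $h$ is constant in time from $t_1$ on.
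\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{AG} L.~Ansini and L.~Giacomelli, Doubly nonlinear thin-film equations in one space dimension, \emph{Arch. Ration. Mech. Anal.} 173 (2004), 89--131.

\bibitem{EG} C.~M. Elliott and H.~Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996), 404--423.

\bibitem{GJL} P.~Gladbach, J.~Jansen and C.~Lienstromberg, Non-Newtonian thin-film equations: global existence of solutions, gradient-flow structure and guaranteed lift-off, arXiv:2301.10300.

\bibitem{JLN} J.~Jansen, C.~Lienstromberg and K.~Nik, Long-time behaviour and stability for quasilinear doubly degenerate parabolic equations of higher order, \emph{SIAM J. Math. Anal.} 55 (2023); arXiv:2204.08231.

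\bibitem{Kat} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{LPV} C.~Lienstromberg, T.~Pernas-Casta\~no and J.~J.~L. Vel\'azquez, Analysis of a two-fluid Taylor--Couette flow with one non-Newtonian fluid, \emph{J. Nonlinear Sci.} 32 (2022); arXiv:2012.10734.

\bibitem{LV} C.~Lienstromberg and J.~J.~L. Vel\'azquez, Long-time asymptotics and regularity estimates for weak solutions to a doubly degenerate thin-film equation in the Taylor--Couette setting, \emph{Pure Appl. Anal.} 6 (2024), 187--236; arXiv:2203.00075.

\bibitem{Loj} S.~\L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 1963, 87--89.

\bibitem{PV} T.~Pernas-Casta\~no and J.~J.~L. Vel\'azquez, Analysis of a thin film approximation for two-fluid Taylor--Couette flows, \emph{J. Differential Equations} 269 (2020), 377--419.

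\bibitem{Sim} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{ZG} J.~Zhao and B.~Guo, Asymptotic stability and the forcing term: an analysis of non-Newtonian thin-film flows, arXiv:2511.04947.

\end{thebibliography}

\end{document}
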